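\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}

\title{Nearly spherical ellipsoids are determined by their chord length distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blaschke asked whether a convex body can be recovered from the distribution of the lengths of its chords. We prove that, in every dimension $n\ge3$, an ellipsoid of small eccentricity is determined by this distribution among all smooth convex bodies. The data are a function of one variable, while the unknown boundary depends on $n-1$ variables. The proof uses cancellations in the Mellin transform of the distribution, which we turn into contour integrals over complexified plane sections and then combine into a positive kernel.
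\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the recovery of a convex body from the lengths of its random chords.

Let $K\subset\R^n$ be a convex body. Restrict the motion invariant measure on lines to those meeting $K$, and normalize it to have mass one. The law of the length $\ell$ of the intersection with $K$ is the \emph{chord length distribution} of $K$. It carries the same information as the distribution of the distance between two random points of $K$. When $n=3$, it is equivalent to the small-angle scattering intensity of a randomly oriented homogeneous particle of shape $K$.

Blaschke \cite{Bl} asked, for plane bodies, whether this distribution determines $K$ up to congruence. The closest earlier results are the following.
\begin{itemize}
\item Mallows and Clark \cite{MC} found two non-congruent polygons with the same distribution, so the problem is to decide which bodies are determined. There are positive results for triangles and quadrilaterals \cite{Ga} and for generic polygons \cite{Wa}.
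\item The distribution gives the volume and the surface area. Balls are therefore determined, by the isoperimetric inequality. O'Hara \cite{OH} characterizes balls in larger classes by means of the beta function of \cite{Br,OS}.
\item Much more is known when the distribution is given separately for each direction. This is the covariogram problem, see \cite{AB,Bi}.
\item Koldobsky, Merkurjev and Yaskin \cite{KMY} characterize odd-dimensional ellipsoids by the polynomial form of their section functions. That hypothesis is also imposed in every direction.
\end{itemize}
To our knowledge, no body other than the ball was known to be determined among smooth convex bodies in dimension $n\ge3$. We prove that all ellipsoids close to a ball are. The statement resembles the theorem of Hezari and Zelditch \cite{HZ} on the spectrum of nearly circular ellipses, but the methods are unrelated.

For an ellipsoid, the Mellin transform of the distribution contains an Euler Beta function, whose Gamma factors force infinitely many cancellations. (Zeros of a Beta function, together with evenness under the exchange of the ends of a short chord, are used in \cite{MM} to cancel Mellin poles for the X-ray transform.) We show that, near the ball, no other body has all these cancellations.

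We first obtain Gevrey bounds from the residues, by a quantitative form of the compactness argument for heat invariants \cite{Me,OPS}. We then describe each central plane section by the coefficients of its Schwarz function, coordinates familiar from \cite{Da,WZ}. The cancellations become identities for these coefficients. Finally we combine many identities into one whose leading part is a positive Hermitian form, which forces the coefficients to vanish. The main results, followed by an outline, are in the next section.

\section{Statement of the main results}

\subsection{Preliminaries: the beta function of a convex body}

For $\operatorname{Re}s>-n$, set
\begin{equation}\label{eq:B}
B_K(s):=\int_K\int_K|x-y|^s\,dx\,dy=\frac{c_n|\partial K|}{(s+n)(s+n+1)}\ \mathbb E\,\ell^{s+n+1}.
\end{equation}
The second equality is the classical chord power formula \cite{SW}. Since $\mathbb E\,\ell$ is proportional to $|K|/|\partial K|$ and $B_K(0)=|K|^2$, the chord length distribution determines $|K|$, $|\partial K|$ and $B_K$. If $\partial K$ is smooth, $B_K$ continues meromorphically to $\C$; see \cite{OS} or \eqref{eq:planar} below.

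Let $\B$ be the unit ball and $E=T\B$ an ellipsoid. Polar coordinates in $x-y$ give
\begin{equation}\label{eq:ell}
B_E(s)=c_n'\,\frac{2^s\,\Gamma(\frac{s+n+1}2)}{(s+n)\,\Gamma(\frac s2+n+1)}\ (\det T)^2\int_{S^{n-1}}|T\theta|^s\,d\theta .
\end{equation}
Hence all ellipsoids near $\B$ satisfy the following conditions, with a common constant $C_0$.
\begin{itemize}
\item[(H1)] For all $k\ge n$, the residue of $B_K$ at $-2k-n-1$ has modulus at most $C_0^k$.
\item[(H2)] At each point $-2n-2j$, $j\ge1$, the function $B_K$ vanishes if $n$ is even, and has no pole if $n$ is odd.
\end{itemize}

\subsection{Main results}

\begin{Theorem}\label{thm:main}
For every $n\ge3$ there is $\varepsilon_n>0$ with the following property. Let $E\subset\R^n$ be an ellipsoid whose longest and shortest axes have ratio at most $1+\varepsilon_n$. Then every convex body with $C^\infty$ boundary which has the same chord length distribution as $E$ is congruent to $E$.
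\end{Theorem}

The competing body is not assumed to be symmetric, analytic, positively curved or close to $E$. We deduce Theorem \ref{thm:main} from the following characterization, proved in Section \ref{sec:proof}.

\begin{Theorem}\label{thm:char}
Given $n\ge3$ and $C_0$, there is $\varepsilon>0$ such that every convex body with $C^\infty$ boundary which satisfies (H1) and (H2), and lies within Hausdorff distance $\varepsilon$ of $\B$, is an ellipsoid.
\end{Theorem}

\subsection{Consequences of Theorem \ref{thm:char}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Scale so that $|E|=|\B|$, and let $K$ have the same distribution as $E$. Then $|K|=|\B|$, and $|\partial K|\to|\partial\B|$ as $\varepsilon_n\to0$. By the Blaschke selection theorem and the equality case of the isoperimetric inequality, a translate of $K$ is close to $\B$. Since $B_K=B_E$, Theorem \ref{thm:char} shows that $K$ is an ellipsoid.

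By \eqref{eq:ell}, the beta function of $T\B$ determines the moments of $|T\xi|^2$ for a standard Gaussian vector $\xi$. It therefore determines $\det(I-2tT^{\mathsf T}T)^{-1/2}$ for small $t$, and hence the semiaxes.
\end{proof}

For a smooth convex body in $\R^3$, the leading term of $\mathbb P(\ell\le r)$ at $r=0$ is a multiple of $r^2$, computed by Kirste and Porod \cite{KP}.

\begin{Corollary}
A smooth convex body in $\R^3$ which is Hausdorff close to a ball satisfies $\mathbb P(\ell\le r)=br^2+O(r^\infty)$ for some $b$ if and only if it is an ellipsoid.
\end{Corollary}

\begin{proof}
For a ball, $\mathbb P(\ell\le r)$ is exactly proportional to $r^2$ for small $r$. An affine change of variables gives the same for the chords of an ellipsoid in each direction. Conversely, the expansion and \eqref{eq:B} show that $B_K$ has no pole to the left of $-6$, so (H1) and (H2) hold.
\end{proof}

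Our proof needs both the small eccentricity of $E$ and the smoothness of $K$. It does not answer the following question.

\begin{Question}
For $n\ge3$, is every ellipsoid determined by its chord length distribution among all convex bodies?
\end{Question}

\paragraph{Structure of the article.} Section \ref{sec:gevrey} reduces $B_K$ to plane sections and proves Gevrey regularity. Section \ref{sec:schwarz} introduces the Schwarz coefficients, rewrites (H2) in terms of them, and selects an extremal coefficient. Section \ref{sec:proof} proves Theorem \ref{thm:char}, using a positivity lemma whose proof is deferred to Section \ref{sec:pos}.

\section{Plane sections and short chords}\label{sec:gevrey}

\subsection{Preliminaries: normalization and plane sections}

We argue by contradiction. Fix a sequence of smooth convex bodies tending to $\B$ which satisfy (H1) and (H2) and are not ellipsoids, and write $K$ for its general term. All assertions below hold for sufficiently late terms, and $o(1)$ refers to this sequence. Constants $C$ depend only on $n$ and $C_0$ unless stated otherwise.

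Apply an affine map, tending to the identity, after which $K$ has the volume of $\B$, centroid $0$ and a scalar inertia tensor. The Euclidean norm becomes a norm $|\cdot|_A$ with $A\to I$. Up to a factor tending to $1$, the original beta function is $\iint_{K\times K}|x-y|_A^s$, which we still call $B_K$.

Let $e^\phi$ be the radial function of $K$. Then $\phi\not\equiv0$, and $\|\phi\|_{C^1}\to0$ by convexity. The normalization reads
\begin{equation}\label{eq:norm}
\int_{S^{n-1}}(e^{(n+q)\phi}-1)\,H=0\quad\text{for all spherical harmonics $H$ of degree }q\le2 .
\end{equation}
Expand $\phi=\sum_q\phi_q$ in spherical harmonics, and put
\[
a_q:=\|\phi_q\|_\infty,\qquad \eta:=\sum_qa_q>0,\qquad \phi^L:=\sum_{q\le L}\phi_q .
\]

Let $e=(e_1,e_2)$ range over orthonormal pairs, with invariant probability measure $de$. We identify the plane of $e$ with $\C$ and write $\phi_e(\theta)=\phi(e_1\cos\theta+e_2\sin\theta)$. By the Funk--Hecke formula, different degrees contribute orthogonally in $L^2(de)$ to the Fourier coefficient $\widehat{\phi_e}(q)$. Degree $q$ contributes $\frac{(n/2-1)_q}{(n-2)_q}\|\phi_q\|_2^2$ to its squared norm, this factor being the top Fourier coefficient of the normalized Gegenbauer polynomial. Therefore
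\begin{equation}\label{eq:FH}
a_q\le Cq^C\,\|\widehat{\phi_e}(q)\|_{L^2(de)},\qquad q\ge1,
\end{equation}
and the same holds with $\phi^L$ in place of $\phi$ if $q\le L$.

Put $X(\theta)=e^{\phi_e(\theta)+i\theta}$ and $X_\pm=X(\vartheta\pm u/2)$. The linear Blaschke--Petkantschin formula \cite{SW} reduces $B_K$ to the central plane sections, with the weight $|x\wedge y|^{n-2}$. Integrating along the chords of each section then gives
\begin{equation}\label{eq:planar}
(s+n)(s+n+1)B_K(s)=c_n''\int de\int_0^{2\pi}d\vartheta\int_{-\pi}^{\pi}|u|^{s+n}G_s\,du,\qquad c_n''\ne0,
\end{equation}
where, with $V=(X_+-X_-)/u$,
\[
G_s=|V|_A^s\Big(\frac{X_-\wedge X_+}u\Big)^{n-2}(V\wedge X_+')(V\wedge X_-') .
\]
This function is smooth and even in $u$. It is an analytic function of $\vartheta$, $u$ and the four quantities
\begin{equation}\label{eq:four}
\bar\phi=\frac{\phi_++\phi_-}2,\qquad D=\frac{\phi_+-\phi_-}u,\qquad\phi_+',\qquad\phi_-',
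\end{equation}
because $X_\pm=e^{\bar\phi+i\vartheta\pm u(D+i)/2}$ and $X_\pm'=(\phi'_\pm+i)X_\pm$. Regarding these six variables as independent, we have
\begin{equation}\label{eq:G0}
G_s|_{u=0}=e^{2n\bar\phi}\,\big|e^{\bar\phi+i\vartheta}(D+i)\big|_A^s\,(\phi_+'-D)(\phi_-'-D).
\end{equation}

\subsection{Gevrey regularity}

\begin{Lemma}\label{lem:gevrey}
We have $\phi\to0$ in $C^\infty$. Moreover, there is $c\in(0,\frac12]$, independent of the term of the sequence, such that $\sum_qe^{2q^c}a_q\le C$.
\end{Lemma}

\begin{proof}
Let $J=|X'|_A\in[\frac12,2]$. Put $\Phi_0=1$ and $\Phi_j=|\phi_e^{(j)}|+|\phi_e^{(j+1)}|$ for $j\ge1$, and let $Z_j$ be the norm of $J^{-j}\Phi_j$ in $L^2(de\,d\vartheta/2\pi)$. Fix $k\ge n$ and $s=-2k-n-1$. By (H1) and \eqref{eq:planar},
\begin{equation}\label{eq:Ik}
\Big|\iint\partial_u^{2k}G_s|_{u=0}\,d\vartheta\,de\Big|\le C^k(2k)!,
\end{equation}
where $\partial_u$ is the total derivative.

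\emph{Expansion of \eqref{eq:Ik}.} Each quantity in \eqref{eq:four} is an average of $\phi_e$ or $\phi_e'$ over points $\vartheta+\lambda u$ with $|\lambda|\le\frac12$. Its $j$-th derivative at $u=0$ is therefore $\phi_e^{(j)}$ or $\phi_e^{(j+1)}$ times a constant of modulus at most $2^{-j}$.

In the chain rule, some derivatives fall on the explicit variable $u$. The others are grouped into blocks, each falling on one of the four quantities. By \eqref{eq:G0}, the terms with one block and no explicit derivative vanish, and we discard them. If a block has size $k+p>k$, we integrate by parts $p$ times in $\vartheta$ to reduce it to size $k$.

Each resulting term has $j_0$ explicit derivatives, in $u$ or $\vartheta$, and blocks of sizes $k\ge a\ge b\ge j_1,\dots,j_q$. Here $j_1,\dots,j_q\ge1$, and we allow $a$ or $b$ to be $0$ if there are fewer than two blocks. With $r=j_0+\dots+j_q$ we have $a+b+r=2k$. Let primes denote sizes before the integration by parts. The numerical coefficients of the terms with given final sizes have total modulus at most
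\begin{multline*}
4^{q+2}\sum_{b'\le b,\ j_i'\le j_i}\frac{(2k)!\,2^{-a'-b'}}{a'!\,b'!\prod_{i\ge0}j_i'!}\cdot\frac{p!}{(b-b')!\prod_{i\ge0}(j_i-j_i')!}\\
\le4^{q+2}(k+1)\prod_{i\ge0}\frac{(3k)^{j_i}}{j_i!},
\end{multline*}
where $p=a'-a\le k$. Each term also carries a partial derivative of $G_s$ of order at most $j_0+q+2$. By Cauchy's inequality on a polydisc of radius $1/(Ck)$, it is bounded by $(Ck^2)^{j_0+q+2}J^{-2k}$.

The terms with $r=0$ come from the last two factors of \eqref{eq:G0}, with the other factors frozen. On a Fourier mode of frequency $\xi$, these two factors give the multiplier
\[
\cos x-\frac{2\sin x}x+\frac{2(1-\cos x)}{x^2}=\sum_{k\ge1}\frac{(-1)^k}{(2k)!}\,\frac k{k+1}\,x^{2k},\qquad x=\xi u .
\]
So these terms add up to $(-1)^k\frac k{k+1}e^{2n\phi_e}J^s\,(\phi_e^{(k+1)})^2$.

\emph{Fixed $k$.} Apply to $v=(\phi_e,\phi_e')$ the Gagliardo--Nirenberg inequality
\[
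\|v^{(j)}\|_{2k/j}\le C_k\|v\|_\infty^{1-j/k}\|v^{(k)}\|_2^{j/k}.
\]
The terms with $q\ge1$ have integral $o(1)(1+\|v^{(k)}\|_2^2)$. Those with $q=0$ and $r\ge1$ have integral at most $C_k(1+\|v^{(k)}\|_2^{2-1/k})$. Hence each $Z_k$ is bounded along the sequence. By interpolation, $Z_j\to0$ for every $j\ge1$. By \eqref{eq:FH}, $\phi\to0$ in $C^\infty$, and there is $d=d(n)$ such that $\|\Phi_j\|_\infty\le C^jZ_{j+d}$.

\emph{Large $k$.} The expansion gives
\[
Z_k^2\le C^k(2k)!+CZ_{k-1}^2+\sum_{r\ge1}k^{C(1+j_0+q)}\,2^rZ_aZ_b\prod_{i=1}^q\frac{(Ck)^{j_i}}{j_i!}Z_{j_i+d},
\]
the sum being over all final sizes. We prove by induction that $Z_k\le k!^{N_1}$ for a large $N_1$. By the previous step this holds up to any prescribed $k_0$. Suppose it first fails at some $k>k_0$.

Then $Z_aZ_b\le Z_k^2(e/k)^{N_1r}$, and $j_i\le2k/3$ for $i\ge1$. If $k_0$ is large and $1\le j\le2k/3$, then $j+d<k$ and
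\[
(e/k)^j(j+d)!\le(j/k)^j(Cj)^{d+1}\le(j/k)^{j/2},\qquad (j/k)^j\le1/k .
\]
For large $N_1$, a block of size $j$ therefore contributes at most
\[
k^C\big(C(j/k)^{N_1/2-1}\big)^j\le k^{C-N_1/4},
\]
and so does each explicit derivative. Summing the geometric series, the right side above is at most $k^{C-N_1/4}Z_k^2$, with $C$ independent of $N_1$. This is a contradiction.

Finally, \eqref{eq:FH} gives $a_q\le C^kq^{C-k}k!^{N_1}$ for every $k$. Optimizing in $k$ proves the lemma.
\end{proof}

\section{Schwarz coefficients and contour integrals}\label{sec:schwarz}

\subsection{Preliminaries: the functionals $b_j$}

Fix $e$ and complexify its plane, using $(x,\bar x)$ as coordinates on $\C^2$. The squared norm becomes $\alpha X_1X_2+\beta X_1^2+\bar\beta X_2^2$, where $\epsilon_A:=|\alpha-1|+|\beta|=o(1)$ uniformly in $e$. Write $[X,Y]=X_1Y_2-X_2Y_1$.

For Laurent series $f=\sum f_l\zeta^l$ and $g$, put $g^*(\omega)=\overline{g(\bar\omega)}$. On the circles $|\zeta|=e^t$, $|\omega|=e^{t'}$ consider the loops
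\[
X=(\zeta,\ \zeta^{-1}+\zeta f(\zeta)),\qquad Y=(\omega^{-1}+\omega g^*(\omega),\ \omega).
\]
Set $W=-|X-Y|_A^2$, $\Omega=[X,Y]$ and $\kappa_j[f,g]=W^{-n-j}\Omega^{n-2}$. For $j\ge1$ define
\[
b_j(f,g):=\frac{(2\pi i)^{-2}}{(n+2j)(n+2j-1)}\oint\!\!\oint\kappa_j[f,g]\ [X-Y,dX]\,[X-Y,dY].
\]
We use the notation
\[
z=\zeta\omega,\qquad\sigma(t)=2\sinh t,\qquad\bar t=\frac{t+t'}2,\qquad\|f\|_t=\sum_l(1+|l|)|f_l|e^{lt}.
\]
A pair $t,t'>0$ is \emph{admissible} for $(f,g)$ if
\[
e^{|t-t'|}\epsilon_A\le\tfrac1{100},\qquad e^{t-t'}\|f\|_t+e^{t'-t}\|g\|_{t'}\le\tfrac1{100}\tanh\bar t .
\]
For a kernel $\cK=\sum\cK_{m,m'}\zeta^m\omega^{m'}$, we write $\langle\cK;p,q\rangle$ for the constant term of $z^2\cK\,p(\zeta)q^*(\omega)$, namely $\sum\cK_{-l-2,-l'-2}\,p_l\bar q_{l'}$.

\begin{Lemma}\label{lem:b}
The value $b_j(f,g)$ is the same for all admissible $(t,t')$. Put
\[
\cM_j=C^j(\sigma(t)\sigma(t'))^{-j}\coth^{n+2}\bar t .
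\]
If $(t,t')$ is admissible for all the pairs involved, then:
\begin{itemize}
\item[(i)] $|z^2\kappa_j[f,g]|\le\cM_j$ and $|b_j(f,g)|\le\cM_j$.
\item[(ii)] If $t\le t'$, then $|b_j(f+p,g)-b_j(f,g)|\le\cM_j\max_{|\zeta|=e^t}|p|$. The symmetric statement holds in the second argument.
\item[(iii)] The second difference $b_j(f+p,g+q)-b_j(f+p,g)-b_j(f,g+q)+b_j(f,g)$ equals
\[
\int_0^1\!\!\int_0^1\langle\kappa_j[f+\lambda p,g+\lambda'q];p,q\rangle\,d\lambda\,d\lambda' .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
With $a=\omega^2g^*/(z-1)$ and $a'=\zeta^2f/(z-1)$, we have
\begin{equation}\label{eq:W}
\begin{split}
W&=\frac{(z-1)^2}z\Big(\alpha(1-a)(1-a')-\beta\frac\zeta\omega(1-a)^2-\bar\beta\frac\omega\zeta(1-a')^2\Big),\\
\Omega&=z-\frac1z-\frac\zeta\omega f-\frac\omega\zeta g^*-zfg^* .
\end{split}
\end{equation}
Since $|z-1|\ge|z|\tanh\bar t$, admissibility gives $|\Omega|\le C|z-1|$ and
\[
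2|W|\ge|z-1|^2/|z|\ge\sigma(\bar t)^2\ge\sigma(t)\sigma(t').
\]
The forms $[X-Y,dX]$ and $[X-Y,dY]$ are $O(|z|)$ with respect to angular measure. This proves (i). The admissible pairs form a convex set, so Cauchy's theorem gives the independence of $(t,t')$.

For fixed $Y$, or for fixed $X$, the kernel $\kappa_j$ is homogeneous of degree $h=-n-2-2j$ in $X-Y$. Euler's identity gives
\begin{align*}
d_X\big(\kappa_j[X-Y,dY]\,[X-Y,dX]\big)&=(h+3)\,\kappa_j[X-Y,dY]\,dX_1\wedge dX_2,\\
d_Y\big(\kappa_j[X-Y,dY]\big)&=-(h+2)\,\kappa_j\,dY_1\wedge dY_2 .
\end{align*}
Stokes' theorem in $X$ proves (ii), since $|\zeta|^2\le|z|$ when $t\le t'$. Applying it in both variables proves (iii).
\end{proof}

\subsection{The Schwarz coefficients}

Let $L=\lfloor\eta^{-\delta}\rfloor$, where $\delta=\delta(n)\le\frac1{10}$ is fixed in the proof of Lemma \ref{lem:scale}. On the strip $|\operatorname{Im}\theta|\le3/L$ we have $|\phi^L_e|\le C\eta$ and $|(\phi_e^L)'|\le CL\eta$. Hence $\zeta=e^{\phi_e^L(\theta)+i\theta}$ can be inverted on $|\log|\zeta||\le1/L$. The Schwarz function of this curve is
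\[
e^{\phi^L_e-i\theta}=\zeta^{-1}+\zeta\sum_{l\in\mathbb Z}f_l(e)\zeta^l,\qquad\text{where}\quad|f_l|\le C\eta\,e^{-|l|/L}.
\]
Green's formula gives
\begin{equation}\label{eq:fl}
f_l(e)=\frac1\pi\int_0^{2\pi}\frac{1-e^{-l\phi_e^L}}l\,e^{-i(l+2)\theta}\,d\theta,\qquad l\ge1 .
\end{equation}
We write $f^{(l)}=\sum_{l'\le l}f_{l'}\zeta^{l'}$ and $f=f^{(L^2)}$. Note that $\|f^{(0)}\|_t\le CL^2\eta\le\eta^{1/2}$ for all $t\ge0$.

\begin{Lemma}\label{lem:vanish}
For $1\le j\le L^{c/2}$ we have $\big|\int b_j(f,f)\,de\big|\le e^{-L^c}$.
\end{Lemma}

\begin{proof}
Let $s=-2n-2j$. Since $G_s$ is even in $u$, the expression $\int(u-i0)^{-n-2j}G_s\,du$ is the continued value of $\int|u|^{s+n}G_s\,du$ if $n$ is even, and a multiple of its residue if $n$ is odd. By (H2) and \eqref{eq:planar}, its integral over $\vartheta$ and $e$ vanishes.

Up to a constant factor, the integral over $\vartheta$ is the one defining $b_j$, with $X$ and $Y$ both on the boundary of the section and with parameters $\theta-i0$ and $\theta'+i0$. Call this quantity $b_j[\phi_e]$. Thus $\int b_j[\phi_e]\,de=0$, and $b_j[\phi_e^q]\to b_j[\phi_e]$ as $q\to\infty$.

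The functions $\phi^{q-1}_e$ and $\phi_e^q$ are $C^1$-small on $|\operatorname{Im}\theta|\le1/q$. For them we may move to $\operatorname{Im}\theta'=-\operatorname{Im}\theta=1/q$, where $|W|\ge1/(Cq^2)$. Therefore
\[
|b_j[\phi_e]-b_j[\phi_e^L]|\le\sum_{q>L}(Cq)^{Cj}a_q\le\tfrac12e^{-L^c},
\]
by Lemma \ref{lem:gevrey}. For $\phi_e^L$ we deform the contours to $|\zeta|=|\omega|=e^{1/2L}$. By Lemma \ref{lem:b}(ii), dropping the coefficients with $l>L^2$ then costs at most $(CL)^{Cj}e^{-L/2}$.
\end{proof}

From now on, $f_l=0$ for $l>L^2$.

We shall use the following observation three times. Let $w\ge1$ be a nondecreasing weight with $w(q+q')\le w(q)w(q')$, and let $\cN=\sum w(q)a_q$. If $l\cN\le1$, then expanding the exponential in products of the $\phi_q$ shows that, for every $D$,
\begin{equation}\label{eq:approx}
(1-e^{-l\phi^L})/l\ \text{ is within $3\cN/w(D)$ of a polynomial of degree less than $D$.}
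\end{equation}
If the linear term $\phi^L$ is subtracted, the error is at most $3l\cN^2/w(D)$.

For $w(q)=e^{q^c}$, Lemma \ref{lem:gevrey} and the Cauchy--Schwarz inequality give $\cN\le C\eta^{1/2}$. By \eqref{eq:fl},
\begin{equation}\label{eq:decay}
|f_l|\le C\eta^{1/2}e^{-l^c},\qquad l\ge1 .
\end{equation}

\subsection{The extremal coefficient}

Let $\gamma\in(0,\frac16)$ be a constant, to be chosen at the end of Section \ref{sec:mainproof}. Fix an integer $N$ with
\[
N\ge30/(\delta c),\qquad(10/9)^{N-1}\ge\gamma^{-2}.
\]
Constants $C$ do not depend on $\gamma$ or $N$, whereas constants $C_N$ may depend on both. Let $\tau\ge0$ be the least number such that, with $\rho_j:=\tau j^{N-1}$,
\begin{equation}\label{eq:profile}
|f_l(e)|\le(j\rho_j/l)^j\qquad\text{for all $e$ and all }1\le j\le l .
\end{equation}
Equality holds for some $e$, some $l=m$ and some $j=k\le m$. From here on, $k$ and $m$ denote these indices, and $\rho:=\rho_k$.

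\begin{Lemma}\label{lem:scale}
\begin{itemize}
\item[(a)] $\tau\to0$ and $\eta\le C_N\tau$. In particular $\tau>0$.
\item[(b)] $\rho\le Ck^{1/c}$, $k\le\eta^{-3/N}$ and $m\le k\max(1,6^N\rho)$.
\item[(c)] $\|f_m\|_{L^2(de)}\ge(Ck)^{-C}(k\rho/m)^k$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) By \eqref{eq:decay},
\begin{equation}\label{eq:rk}
\tau k^N\le C\eta^{1/2k}k^{1/c}.
\end{equation}
As $\eta\to0$ and $N>1/c$, this forces $\tau\to0$.

The linear part of \eqref{eq:fl} is $2\widehat{\phi^L_e}(l+2)$. Use \eqref{eq:FH} and the observation following \eqref{eq:approx} for $q\ge3$, and expand \eqref{eq:norm} in the same way for $q\le2$. For $3\le\Lambda\le L$ and $\Lambda\cN\le1$, we obtain
\begin{equation}\label{eq:N}
\cN\le C\sum_{3\le q\le\Lambda}q^Cw(q)\max_e|f_{q-2}|+\Lambda^{C_1}\cN^2+\sum_{q>\Lambda}w(q)a_q ,
\end{equation}
where $C_1\ge1$ depends only on $n$. We fix $\delta=1/(10C_1)$. Take $w=1$ and $\Lambda=L$, so that $\cN=\eta$. The first term is at most $C_N\tau$, by \eqref{eq:profile} with $j$ the minimum of $l$ and a large constant. The other two terms are $o(\eta)$. This proves (a).

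(b) The first two bounds follow from \eqref{eq:rk} and (a). If $m>k$, then \eqref{eq:profile} with $j=k+1$ gives $m\le\tau(k+1)^N(1+1/k)^{Nk}\le6^Nk\rho$.

(c) By (b), $\max|f_m|=(k\rho/m)^k\ge\tau^k$. We claim that $f_m$ is within $\tau^{2k}$ of a polynomial in $e$ of degree at most $(Ck)^C$. Then (c) follows from Bernstein's inequality, applied along one-parameter groups of plane rotations.

If $k\ge\log(1/\tau)$, the claim follows from \eqref{eq:approx} with $w(q)=e^{q^c}$ and $D=\lceil(2k^2)^{1/c}\rceil$.

Otherwise $m=k$, by (b). Take $w(q)=R^{\min(q,q_0)}$, with $q_0=\lceil\log^2(1/\tau)\rceil$ and $1\le R\le\tau^{-1/4}$, and take $\Lambda=\tau^{-\delta/2}\le L$. The first and last terms of \eqref{eq:N} are at most $C_N\tau^{1/4}$, by \eqref{eq:profile} with $j=\min(q,q_0)-2$ and by Lemma \ref{lem:gevrey}. So $\cN\le\tau^{1/5}$ implies $\cN\le C_N\tau^{1/4}$. Since $\cN=\eta$ at $R=1$, continuity in $R$ gives $\cN\le\tau^{1/5}$ at $R=\tau^{-1/4}$. The claim now follows from \eqref{eq:approx} with $D=8k$.
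\end{proof}

\section{Proof of Theorem \ref{thm:char}}\label{sec:proof}

\subsection{The extremal index is large}

\begin{Lemma}\label{lem:large}
We have $k\to\infty$ along the sequence.
\end{Lemma}

\begin{proof}
Put $F_l=\tau^{-l}f_l$. By \eqref{eq:profile}, each $F_l$ is bounded uniformly in $e$ and along the sequence. We show by induction on $j$ that $F_j\to0$ in $L^2(de)$. This suffices: along a subsequence with $k$ constant we would have $m=k$, and Lemma \ref{lem:scale}(c) would bound $\|F_k\|_2$ from below.

Fix $j$ and let $l_*=2j+n+4$. Remove the coefficients with $l>l_*$ one at a time, using Lemma \ref{lem:b}(ii) with $t=t'=1/l$. This pair is admissible by \eqref{eq:decay}. By \eqref{eq:profile} with index $l_*$, the total change in $b_j(f,f)$ is $O(\tau^{l_*})$.

Write $f^{(l_*)}=g+p$ with $g=f^{(0)}$. Choose $e^t=r_0/\tau$, with a constant $r_0$ so small that $\|p\|_t\le10^{-3}$. For any fixed $\Lambda>1$, the pair $(t,t+\log\Lambda)$ is eventually admissible for $(g+p,g)$ and $(g,g)$. Lemma \ref{lem:b}(i) bounds the corresponding values of $b_j$ by $O(\tau^{2j}\Lambda^{-j})$, with a constant independent of $\Lambda$. So $b_j(g+p,g)$, $b_j(g,g+p)$ and $b_j(g,g)$ are $o(\tau^{2j})$.

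Now apply Lemma \ref{lem:b}(iii) with $t'=t$, and rescale $\zeta$ and $\omega$ by $\tau$. With $P=\sum_{l=1}^{l_*}F_l\zeta^l$, we find that $\tau^{-2j}b_j(f,f)$ is, up to a uniform $o(1)$, the constant term of
\[
\frac{PP^*}{z^j}\int_0^1\!\!\int_0^1\frac{(1-\lambda\lambda'PP^*)^{n-2}\,d\lambda\,d\lambda'}{(1-\lambda\zeta P/\omega)^{n+j}\,(1-\lambda'\omega P^*/\zeta)^{n+j}} .
\]
This is $|F_j|^2$ plus finitely many monomials of degree at least three in the $F_l$ and $\bar F_l$, whose indices add up to $2j$. Each such monomial has a factor of index less than $j$. Integrate in $e$. Lemma \ref{lem:vanish}, Lemma \ref{lem:scale}(a) and the induction hypothesis give $\|F_j\|_2\to0$.
\end{proof}

From now on, factors $C_Nk^C$ can be absorbed into $C^k$.

\subsection{The main estimate}\label{sec:mainproof}

For a kernel $\cK$ on a torus $|\zeta|=|\omega|=e^t$, write $\cK\succeq0$ if its matrix of Laurent coefficients is positive semidefinite. Equivalently, $\cK(\zeta,\bar\zeta')$ is a positive semidefinite kernel on the circle. By the Schur product theorem, $\cK_i\succeq\cK_i'\succeq0$ for $i=1,2$ implies $\cK_1\cK_2\succeq\cK_1'\cK_2'$. The following lemma is proved in Section \ref{sec:pos}.

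\begin{Lemma}\label{lem:pos}
Given $\Lambda\ge4$ and $M>0$, there is $\epsilon>0$ with the following property. Let $\sigma_+=\Lambda\sigma_->0$ and $h=\min(1,\sigma_+)$. Suppose that $\epsilon_A\le\epsilon$, and that $g$ is holomorphic with $|g|\le\epsilon h^3$ on the annulus $\frac12\sigma_-\le\sigma(\log|\zeta|)\le\frac32\sigma_+$. Form $W$ and $\Omega$ with the pair $(g,g)$, and put
\[
\psi(W)=\frac1{W-\sigma_-^2}+\frac1{\sigma_+^2-W}.
\]
Then, on every torus with $2\sigma_-\le\sigma(t)\le\frac12\sigma_+$,
\[
\psi(W)\succeq\frac12\sum_{1\le i\le M/h}i\,z^{-i},\qquad\psi(W)\,\Omega\succeq\frac12 .
\]
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Set
\[
\rho_*=\gamma^2e^{-8N},\qquad l_1=\lceil8k\max(1,\rho/\rho_*)\rceil,\qquad\sigma_*=\frac{\rho_*}{8\rho},\qquad\sigma_b=\frac1{\gamma\rho}.
\]
We specify a circle $|\zeta|=e^t$ by the value of $\sigma(t)$. Note that $t\le\sigma(t)/2$ and $e^t\le1+\sigma(t)$.

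\medskip\noindent\textbf{Step 1: choice of circles.} For $l\ge1$, let $i(l)$ be the largest $i\le l$ with $i\rho_i\le\gamma l$. It is nondecreasing in $l$. We claim that
\begin{equation}\label{eq:nu}
|f_l|e^{lt}\le(3\gamma)^{i(l)}\qquad\text{if }\ \sigma(t)\le\gamma/\rho_{i(l)} .
\end{equation}
If $i(l)=l$, then $|f_l|\le\rho_l^l$ and $e^t\le2\gamma/\rho_l$. If $i=i(l)<l$, then $\gamma l<\tau(i+1)^N$. As $\tau\to0$, this forces $i$ to be large, so $\gamma l\le2i\rho_i$ and $lt\le i$. Since $|f_l|\le\gamma^i$, the claim follows.

Next, if $l\le l_1$ and $0\le\sigma(t)\le\min(\sigma_b,\gamma/\rho_{i(l)})$, then
\begin{equation}\label{eq:small}
\|f^{(l)}\|_t\le k^{-N/7}.
\end{equation}
Indeed, $\|f^{(0)}\|_t\le\eta^{1/2}\le k^{-N/6}$. For $1\le l'\le\sqrt k$ we have $|f_{l'}|e^{l't}\le(\rho_{l'}(1+\sigma_b))^{l'}\le k^{-Nl'/4}$. For $l'>\sqrt k$ we have $i(l')\ge\lfloor\sqrt k\rfloor$, and we use \eqref{eq:nu} together with $l_1\le C_Nk^C$.

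Let $l_0$ be the largest $l$ with $i(l)\le0.9k$, and put
\[
g=f^{(l_0)},\qquad p=\sum_{l_0<l\le l_1}f_l\zeta^l .
\]
The extremal coefficient occurs in $p$. Indeed, $m\le l_1$ by Lemma \ref{lem:scale}(b). Also, \eqref{eq:profile} with $j=k-1$ gives $k\rho/m\le(1-1/k)^{N(k-1)}\le2^{-N}\le\gamma$, so $i(m)\ge k$. By the choice of $N$, \eqref{eq:small} holds for $g$ on all circles up to $\sigma_b$.

To each $l$ with $l_0<l\le l_1$ we assign the circle $\sigma_l=\sigma(t_l)$ given by
\[
\sigma_l=\begin{cases}\gamma/\rho&\text{if }i(l)\le k,\\ k/l&\text{if }i(l)>k\text{ and }\rho\ge\rho_*,\\ \rho_*/\rho&\text{if }i(l)>k\text{ and }\rho<\rho_* .\end{cases}
\]
In all cases $\sigma_*/2\le\sigma_l\le\min(\sigma_b,\gamma/\rho_{i(l)})$. With $\nu_l=|f_l|e^{lt_l}$, we have
\begin{equation}\label{eq:key}
\nu_l\,\sigma_l^{-k}\le C^k\gamma^{-k/10}\rho^k .
\end{equation}
In the first case this follows from \eqref{eq:nu}, and in the second from \eqref{eq:profile} with $j=k$. In the third case $k<l\le8k$, and
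\[
\nu_l\sigma_l^{-k}\le(2\rho_l\sigma_l)^l\sigma_l^{-k}\le2^{8k}\rho^k(e^{8N}\rho_*)^{l-k}\le 2^{8k}\rho^k.
\]
For circles between $\sigma_*/2$ and $\sigma_b$ we have $e^{|t-t'|}\le C_N$ and $\coth\bar t\le C_Nk^{1/c}$. By \eqref{eq:small}, all pairs of circles used in Step 3 are therefore admissible.

\medskip\noindent\textbf{Step 2: removing the coefficients with $l>l_1$.} Let $1\le j\le2k$. For $l_1<l\le L^2$, take $t=t'=k/(8l)$. Then $\sigma(2t)\le k/l\le\gamma/\rho_{i(l)}$, so \eqref{eq:nu} gives $|f_{l'}|e^{l't}\le|f_{l'}|^{1/2}$ for $1\le l'\le l$. By \eqref{eq:decay}, $\|f^{(l)}\|_t\le C\eta^{1/4}=o(t)$, and the pair is admissible.

We use Lemma \ref{lem:b}(ii), the bound \eqref{eq:profile} with index $8k$, and $k\rho/l\le\rho_*$. They give
\begin{align*}
|b_j(f,f)-b_j(g+p,g+p)|&\le C^k\sum_{l>l_1}(l/k)^{2j+n+2}(8^Nk\rho/l)^{8k}\\
&\le C^k(8^{8N}\rho_*^3)^k\rho^{2j}\le C^k\sigma_b^{-2j}.
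\end{align*}
Moreover, $k\le\eta^{-3/N}\le L^{c/4}$ and $\gamma\rho\ge\eta^2$. So Lemma \ref{lem:vanish} gives
\begin{equation}\label{eq:zero}
\Big|\int b_j(g+p,g+p)\,de\Big|\le C^k\sigma_b^{-2j},\qquad1\le j\le2k .
\end{equation}

\medskip\noindent\textbf{Step 3: the quadratic part.} Add the monomials of $p$ in increasing order, in each argument of $b_j$. This writes $b_j(g+p,g+p)$ as a sum of three kinds of terms.
\begin{itemize}
\item The term $b_j(g,g)$ is estimated on the circles $(\sigma_b,\sigma_b)$ by Lemma \ref{lem:b}(i).
\item The differences $b_j(f^{(l)},g)-b_j(f^{(l-1)},g)$ are estimated on $(\sigma_l,\sigma_b)$ by Lemma \ref{lem:b}(ii). The differences in the second argument are treated symmetrically.
\item The second differences, indexed by $(l,l')$, are given by Lemma \ref{lem:b}(iii) on $(\sigma_l,\sigma_{l'})$.
\end{itemize}
In the last case, the arguments of $\kappa_j$ differ from $g$ on these circles by at most $l_1(3\gamma)^{0.9k}$, by \eqref{eq:nu}. The kernel is holomorphic in the values of its two arguments. The bound of Lemma \ref{lem:b}(i) persists when these values move by $1/(C_Nk^C)$. So Cauchy's inequality controls the error made in replacing the kernel by $\kappa_j[g,g]$.

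Put $Q_j=\int\langle\kappa_j[g,g];p,p\rangle\,de$. Together with \eqref{eq:zero}, these estimates give, for $1\le j\le2k$,
\begin{equation}\label{eq:Qj}
|Q_j|\le C^k\Big(\sigma_b^{-2j}+\sum_l\nu_l(\sigma_l\sigma_b)^{-j}+\gamma^{0.9k}\sum_{l,l'}\nu_l\nu_{l'}(\sigma_l\sigma_{l'})^{-j}\Big).
\end{equation}

\medskip\noindent\textbf{Step 4: combining the identities.} Let $\sigma_+=\frac23\sigma_b$ and $\sigma_-=\sigma_*^2/\sigma_b$. Their ratio depends only on $\gamma$ and $N$. With $\psi$ as in Lemma \ref{lem:pos}, expand
\[
\psi(w)^{k+n}=\sum_{j\in\mathbb Z}\chi_jw^{-n-j},\qquad\sigma_-^2<|w|<\sigma_+^2 .
\]
Cauchy's inequality gives
\begin{equation}\label{eq:chi}
|\chi_j|\le3^{k+n}r^{j-k}\qquad\text{for all }r\in[2\sigma_-^2,\tfrac12\sigma_+^2].
\end{equation}
In particular, $|\chi_j|(\sigma\sigma')^{-j}\le C^k(\sigma\sigma')^{-k}$ for $1\le j\le2k$ and $\sigma,\sigma'\in[\sigma_*/2,\sigma_b]$. So \eqref{eq:key} and \eqref{eq:Qj} yield
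\begin{equation}\label{eq:sum}
\sum_{j=1}^{2k}|\chi_jQ_j|\le C^k\gamma^{0.7k}\rho^{2k}.
\end{equation}

We now work on the torus $(\sigma_*,\sigma_*)$, with $W$ and $\Omega$ formed from $(g,g)$. There $|W|\ge\sigma_*^2/2$ and $|W-\sigma_+^2|\ge\sigma_+^2/2$, by \eqref{eq:W}. Also $|p|\le C^k$: if $\rho\ge\rho_*$ then $l_1t\le k$, and otherwise $\sigma_*\le\sigma_l$ for all $l$.

The function $\psi^{k+n}$ is the sum of its principal parts at $\sigma_-^2$ and $\sigma_+^2$. The first is $\sum_{j>-n}\chi_jw^{-n-j}$, which converges for all $|w|>\sigma_-^2$. The second is at most $C^k\sigma_b^{-2k-2n}$ at $w=W$, by the Cauchy integral over $|w-\sigma_+^2|=\sigma_+^2/4$. Use \eqref{eq:chi} with $r=\sigma_+^2/2$ for $-n<j\le0$, and with $r=2\sigma_-^2$ for $j>2k$. We get
\[
\Big|\psi(W)^{k+n}-\sum_{j=1}^{2k}\chi_jW^{-n-j}\Big|\le C^k\sigma_b^{-2k-2n}.
\]
Since $|z^2\Omega^{n-2}|\le C|z|^n\le C_Nk^C\sigma_b^{2n}$, it follows from \eqref{eq:sum} that
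\begin{equation}\label{eq:upper}
\Big|\int\langle\psi(W)^{k+n}\Omega^{n-2};p,p\rangle\,de\Big|\le C^k\gamma^{0.7k}\rho^{2k}.
\end{equation}

\medskip\noindent\textbf{Step 5: positivity.} Let $\mu=(m+2)/(k+2)$ and $h=\min(1,\sigma_+)$. By Lemma \ref{lem:scale}(b), $1\le\mu\le C_N/h$ and $h^{-1}\le Ck^{1/c}$. By \eqref{eq:small}, $g=o(h^3)$ on the annulus of Lemma \ref{lem:pos}. That lemma and the Schur product theorem give
\[
\psi^{k+n}\Omega^{n-2}=\psi^{k+2}(\psi\Omega)^{n-2}\succeq2^{-k-n}\Big(\sum_{1\le i\le3\mu}i\,z^{-i}\Big)^{k+2}.
\]
The right side has a diagonal matrix with nonnegative entries. We bound the coefficient of $z^{-m-2}$ from below.

Write $m+2=\mu_1+\dots+\mu_{k+2}$ with each $\mu_r\in\{\lfloor\mu\rfloor,\lceil\mu\rceil\}$. Replace $\mu_r$ by $\mu_r+d_r-d_{r-1}$, where $d_0=d_{k+2}=0$ and the other $d_r$ are integers in $[0,\lfloor\mu\rfloor/2]$. This produces at least $(\mu/2)^{k+1}$ distinct compositions of $m+2$, with parts in $[\mu/4,3\mu]$. The coefficient is therefore at least $C^{-k}(m/k)^{2k}$. By Lemma \ref{lem:scale}(c),
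\[
\int\langle\psi(W)^{k+n}\Omega^{n-2};p,p\rangle\,de\ \ge\ C^{-k}(m/k)^{2k}\|f_m\|_{L^2(de)}^2\ \ge\ C^{-k}\rho^{2k}.
\]

Since $\rho>0$, comparison with \eqref{eq:upper} gives $\gamma^{0.7}\ge1/C$, where $C$ depends only on $n$ and $C_0$. Choosing $\gamma$ small enough at the outset, we reach a contradiction.
\end{proof}

\subsection{Positive kernels and proof of Lemma \ref{lem:pos}}\label{sec:pos}

\begin{proof}[Proof of Lemma \ref{lem:pos}]
In this proof, constants depend only on $\Lambda$, and $o(1)$ refers to $\epsilon\to0$, uniformly in $\sigma_+$. We may enlarge $M$. Define $t_\pm$ and $\tilde t_\pm$ by
\[
\sigma(t_\pm)=\sigma_\pm,\qquad\sigma(\tilde t_+)=\tfrac32\sigma_+,\qquad\sigma(\tilde t_-)=\tfrac12\sigma_- .
\]
On the annulus $\tanh t\asymp h$, and the gaps between these four numbers are comparable to $h$.

We treat both kernels $\cK=\mathcal A\,\psi(W)$ together, where $\mathcal A=1$ or $\mathcal A=\Omega$. Put $\lambda=e^{-2t_+}/h$ in the first case and $\lambda=1$ in the second.

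\emph{The round case.} A superscript $\circ$ refers to $g=0$, $\alpha=1$, $\beta=0$. Then $W^\circ=z-2+z^{-1}$ and $\Omega^\circ=z-z^{-1}$, and the matrix of $\cK^\circ$ is diagonal. With $R_\pm=e^{2t_\pm}$, partial fractions give its entries:
\begin{align*}
\mathcal A=1:\quad&\cK^\circ_m=\frac{R_+^{-|m|}}{R_+-R_+^{-1}}+\mathbf 1_{m<0}\,\frac{R_-^{|m|}-R_-^{-|m|}}{R_--R_-^{-1}},\\
\mathcal A=\Omega:\quad&\cK^\circ_m=R_+^{-m}\ \ (m\ge0),\qquad\cK_m^\circ=R_-^{|m|}+R_-^{-|m|}-R_+^{-|m|}\ \ (m<0).
\end{align*}
So $\cK^\circ_{-i}\ge i$ for $i\ge1$ in the first case, and $\cK_0^\circ=1$ in the second.

Below, the sign $+$ goes with $m\ge0$ and the sign $-$ with $m<0$. Put
\[
d_m=\lambda e^{-2mt_\pm},\qquad\tilde d_m=\lambda e^{-2m\tilde t_\pm}\le d_me^{-|m|h/C}.
\]
The formulas above show that $\cK_m^\circ\ge d_m/C$. For $\mathcal A=1$ and $m<0$, use the first term if $|m|t_-\le1$, and the second otherwise.

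\emph{Estimates away from the poles.} By \eqref{eq:W}, on the product of the annuli,
\[
W=W^\circ(1+O(\epsilon)),\qquad\Omega=\Omega^\circ+O(\epsilon|z-1|).
\]
Consider the four tori whose logarithmic radii are taken from $\{\tilde t_-,\tilde t_+\}$. For the two mixed tori, $\sqrt3\,\sigma_-\le\sigma(\bar t)\le\frac78\sigma_+$. They thus lie between the two polar sets, and they give the same Laurent coefficients as the tori in the statement. On all four, with $\arg z=2v$,
\[
|W^\circ-\sigma_\pm^2|\asymp|W^\circ|\asymp e^{2t_+}(h+|\sin v|)^2,\qquad|z-1|\asymp e^{2t_+}(h+|\sin v|).
\]
We also have $\psi(W)=(\sigma_+^2-\sigma_-^2)/\big((W-\sigma_-^2)(\sigma_+^2-W)\big)$ and $\sigma_+^2\asymp e^{2t_+}h^2$. Hence $|\cK^\circ|$ and $\epsilon^{-1}|\cK-\cK^\circ|$ are bounded by a function of $v$ with integral $O(\lambda)$. By the Schur test, $\cK-\cK^\circ$ defines an operator of norm $O(\epsilon\lambda)$ between the $L^2$ spaces of the two circles.

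\emph{Crossing the poles.} Write $\zeta=e^{x+i\vartheta}$ and $\omega=e^{x-i\vartheta}$, with $\vartheta$ real and $|\operatorname{Im}x|\le\pi/2$. Both $W$ and $\Omega$ are real for real $x$. By Rouch\'e's theorem, the equation $W=\sigma_\pm^2$ has exactly one solution $x=T_\pm(\vartheta)$ with $\tilde t_-\le\operatorname{Re}x\le\tilde t_+$. It is real, and $T_\pm=t_\pm+O(\epsilon h)$. By \eqref{eq:W},
\[
W=4\sinh^2x\,\big(\alpha-2\operatorname{Re}(\beta e^{2i\vartheta})\big)\big(1+O(\epsilon h^2)\big),
\]
so Cauchy's inequality shows that $T_\pm-t_\pm$ is $O(\epsilon)$ in $C^2$.

In the integral defining $\cK_{m,m'}$, move $\operatorname{Re}x$ to $\tilde t_+$ if $m,m'\ge0$, and to $\tilde t_-$ if $m,m'<0$. The sides $\operatorname{Im}x=\pm\pi/2$ cancel after integration in $\vartheta$. We obtain the Laurent coefficient on the torus $(\tilde t_\pm,\tilde t_\pm)$, plus the residue term
\[
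G_{m,m'}=\frac1{2\pi}\int_0^{2\pi}\frac{2\mathcal A}{\partial_xW}\Big|_{x=T_\pm}e^{-(m+m')T_\pm-i(m-m')\vartheta}\,d\vartheta .
\]
The weight $2\mathcal A/\partial_xW$ is positive, and equals $1+O(\epsilon)$ times its value in the round case. In that case $G_m^\circ\asymp d_m$ and $|\cK_m^\circ-G_m^\circ|\le C\tilde d_m$.

\emph{The quadratic form.} Given finitely many numbers $\xi_m$, put
\[
U_+=\sum_{m\ge0}\xi_m\zeta^{-m},\qquad U_-=\sum_{m<0}\xi_m\zeta^{-m}.
\]
The quadratic form of $G$ is a weighted integral of $|U_\pm|^2$ over the curves $\Gamma_\pm=\{e^{T_\pm(\vartheta)+i\vartheta}\}$. The function $U_+$ is holomorphic outside $\Gamma_+$, including at $\infty$, and $U_-$ is holomorphic inside $\Gamma_-$.

After rescaling, these curves tend to the unit circle in $C^2$. Their harmonic measures, seen from $\infty$ and $0$ respectively, are therefore $(1+o(1))\,d\vartheta/2\pi$. This follows from the boundary $C^{1,1/2}$ estimate for Green's function \cite[\S8.11]{GT} and compactness. The subharmonic function $|U_\pm|^2$ lies below its harmonic majorant. Hence its integral against harmonic measure is at least its mean over the circle of radius $e^{\max T_+}$, respectively $e^{\min T_-}$.

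Combining this with the Schur test on the four tori, we find $\sum\cK_{m,m'}\xi_m\bar\xi_{m'}\ge\sum D_m|\xi_m|^2$, where
\[
D_m=(1-o(1))\,e^{-C\epsilon|m|h}\,G_m^\circ+(\cK_m^\circ-G_m^\circ)-C\epsilon\,\tilde d_m .
\]
Enlarge $M$, depending on $\Lambda$, and then take $\epsilon$ small. For $|m|h>M$ the first term dominates the other two, so $D_m\ge0$. For $|m|h\le M$ we have $D_m\ge\cK_m^\circ-o(1)d_m\ge\frac12\cK_m^\circ$. Both inequalities of the lemma follow.
\end{proof}

\end{document}
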